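\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\om}{\omega}
\newcommand{\can}{\mathrm{can}}
\newcommand{\bs}{\setminus}
\newcommand{\Lutt}{\operatorname{Lutt}}
\newcommand{\Symp}{\operatorname{Symp}}
\newcommand{\step}[2]{\par\vskip .08in\noindent{\sc Step #1}: {\em #2}\par}

\begin{document}

\title[Foliated fillings in the Reeb case]{Symplectic foliated fillings in the Reeb case: a short proof of uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
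We give a short proof of the theorem of Presas and Venugopalan that the
foliated sphere cotangent bundle of the Reeb foliation of $\bS^3$ has only one
minimal strong symplectic filling, up to deformation. Once the filling is
standard near the leaf over the torus, every other leaf is standard at
infinity, and the theorems of Gromov and McDuff on $\R^4$ finish the proof.
This replaces the surgery, the foliated Lefschetz fibrations and the foliated
theory of punctured curves in the original argument. The proof also covers
fillings that are only weak symplectic foliations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cotangent bundles of the leaves of a foliation $\F$ fit together into a
manifold $T^*\F$ with symplectic leaves. Its sphere bundle $\bS(T^*\F)$ has
contact leaves, and is filled leaf by leaf by the disk bundle $\bD(T^*\F)$.
When $\F$ is the Reeb foliation of $\bS^3$, Presas and Venugopalan \cite{PV}
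showed that there is no other minimal filling, up to deformation. We give a
short proof of their theorem.

The Reeb foliation consists of a torus and two circles of planes. Thus $T^*\F$
consists of the leaf $T^*\bT^2$ and two circles of leaves $T^*\R^2=\R^4$. An
unknown filling is identified with $T^*\F$ near infinity. On a leaf $\R^4$ this
identification covers the long covectors, but it misses the short covectors
over distant points of the plane. Our observation is that these are the points
that spiral towards $T^*\bT^2$. So if the identification is extended to a
neighborhood of that one leaf, it becomes defined outside a ball in every
other leaf. It then extends over each ball by the Gromov--McDuff theorem. The
extensions can be matched around the two circles because the group
$\Symp_c(\R^4)$ of compactly supported symplectomorphisms is connected.

\subsection{Motivating the problem}
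Unfoliated uniqueness results begin with the work of Gromov \cite{Gr} and
McDuff \cite{Mc} on manifolds that look like $\R^4$ at infinity. The minimal
fillings of $\bT^3$ were classified by Wendl \cite{We}. For closed holomorphic
curves in symplectic foliations see Alboresi \cite{Al}, and for holomorphic
disks see Gironella, Niederkr\"uger and Toussaint \cite{GNT}.

The proof in \cite{PV} first treats the leaf over the torus, using Wendl's
classification. It then cuts the filling along this leaf, and performs a
surgery that turns each half into a filling associated with an almost
horizontal foliation. Those fillings are classified by means of foliated
Lefschetz fibrations, whose construction needs Fredholm theory, asymptotic
analysis and a compactness theorem for punctured curves in foliations. We keep
the first part of this plan and replace the rest. The classification in the
almost horizontal case \cite[Theorem 1.3]{PV} is neither used nor reproved.

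\subsection{Statement of results}
From now on $\F$ is the Reeb foliation of $\bS^3$. The terminology is recalled
in Section \ref{sec:background}.

\begin{theorem}[{\cite[Theorem 1.1]{PV}}]\label{thm:main}
Every minimal strong symplectic foliated filling of $\bS(T^*\F)$ is symplectic
deformation equivalent, relative to ends, to $\bD(T^*\F)$.
\end{theorem}

Theorem \ref{thm:main} follows from a more precise statement, in which the
two-form on the filling need not be closed. Both are proved in Section
\ref{subsec:proof}.

\begin{theorem}\label{thm:precise}
Let $(W,\om)$ be a minimal weak or strong symplectic foliated filling of
$\bS(T^*\F)$. There is a compactly supported closed two-form $\tau$ on the
extended filling $W^\infty$ such that $\om-s\tau$ is symplectic on the leaves
for all $s\in[0,1]$, and such that the identification of the ends extends to a
foliated symplectomorphism
\[\Phi:(T^*\F,\om_\can)\to(W^\infty,\om-\tau).\]
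\end{theorem}

In particular, every minimal weak filling is strong: the closed form
$\Phi_*\om_\can+\tau$ agrees with $\om$ on the leaves.

Apart from the standard theory of holomorphic spheres, the proof quotes two
unfoliated results. These are Wendl's classification, which is also an input in
\cite{PV}, and the theorems on $\R^4$. No result proved in \cite{PV} is assumed,
but several ideas come from there: monotonicity gives compactness of a leaf,
holonomy removes the Luttinger parameter and controls a neighborhood of the leaf
over the torus, and a fiber form corrects the cohomology class. Lemma
\ref{lem:persist} is the continuity argument of Gromov and McDuff. Excluding
non-compact fillings with a cap that contains a symplectic sphere is an idea
found in Albers--Bramham--Wendl \cite{ABW}; see also \cite{LVW}.

\section{Background}\label{sec:background}
This section fixes the definitions, which are those of \cite{PV}, and states
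the two classification results that we quote.

\subsection{Symplectic foliated fillings}
Foliations are smooth, co-oriented and of codimension one, and contact
structures are co-oriented. A leaf always carries its own manifold topology. A
{\em weak symplectic foliation} is a foliation together with a two-form that
is symplectic on each leaf. It is {\em strong} if the form is closed. A
foliated map is {\em symplectic} if it preserves the restriction of the form to
the leaves.

A {\em filling} of a contact foliation $M$ is a compact connected symplectic
foliation $(W,\om)$ with boundary $M$ transverse to the leaves. Near $M$ it has
an outward leafwise Liouville field, which induces a contact form $\alpha$ for
the given contact structure. The filling is {\em minimal} if no leaf of $W$
contains an {\em exceptional sphere}, that is, an embedded symplectic sphere of
self-intersection $-1$. The {\em extended filling} is
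\[W^\infty:=W\cup([0,\infty)\times M),\]
with $\om=d(e^a\alpha)$ on the leaves of the end, where $a\in[0,\infty)$. In
the strong case $\om$ is taken to be closed on all of
$W^\infty$.\footnote{This is possible. On a collar, $\eta:=\om-d(e^a\alpha)$ is
closed, so $\eta=\eta_0+d\nu$, where $\eta_0$ is pulled back from $\{a=0\}$ and
$\nu=\int_0^a\iota_{\partial_a}\eta$. Both $\eta_0$ and $\nu$ vanish on the
leaves, and it suffices to extend $\nu$ with this property.}

Now let $M:=\bS(T^*\F)$. The extension of the disk bundle is $X:=T^*\F$, with
an exact form $\om_\can$ that is the canonical form on each leaf. For any
filling $W$ of $M$, comparing the two contact forms gives a foliated
symplectomorphism
\[\phi:X\bs(\text{compact set})\to W^\infty\bs(\text{compact set}),\]
the {\em identification of the ends}. It covers the identity of $M$ and turns
fiberwise dilations into translations in $a$. A map {\em extends} $\phi$ if it
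agrees with $\phi$ outside a compact set. The filling is {\em symplectic
deformation equivalent} to $\bD(T^*\F)$ {\em relative to ends} if $\phi$
extends to a foliated diffeomorphism $\Phi:X\to W^\infty$, and $\om_\can$ is
joined to $\Phi^*\om$ by a path of leafwise symplectic forms whose restriction
to the leaves is constant outside a compact set. In the strong case the forms
in the path must be closed.

\subsection{The Reeb foliation and its cotangent bundle}\label{subsec:reeb}
The torus leaf $\bT^2$ bounds two solid tori $\bS^1\times\bD^2$, whose meridians
form a basis of $\pi_1(\bT^2)$. In the interior of each solid torus the leaves
are the level sets of $(\theta,z)\mapsto\theta-h(|z|^2)\in\bS^1$, where $h$
increases to infinity at the boundary. So each interior is foliated
diffeomorphic to the product $\bS^1\times\R^2$. On each side of $\bT^2$, the
holonomy of the meridian is trivial, and that of a suitably oriented longitude
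is a contraction. Looking at both sides, we see that
\begin{equation}\label{eq:faithful}
\text{every non-zero class in $\pi_1(\bT^2)$ has non-trivial holonomy.}
\end{equation}

We use two product structures $Y\times\R^n$ on open subsets of $X$.
\begin{enumerate}
\item[(I)] A plane bundle over $\bS^3$ is trivial, so $X=Y\times\R^2$, where
$Y=\bS^3$ has the Reeb foliation. The compact leaf $Z=\bT^2$ of $Y$ gives
$Z\times\R^2=T^*\bT^2$.
\item[(II)] Lifting the product structures on the open solid tori gives
$X\bs T^*\bT^2=Y\times\R^4$, where $Y=\bS^1\sqcup\bS^1$ is foliated by points.
Every point $Z$ of $Y$ is a compact leaf, and $Z\times\R^4=T^*\R^2$ is the
standard symplectic $\R^4$.
\end{enumerate}
In both cases $Y$ is compact and the foliation is pulled back from $Y$. We write
$v$ for the coordinate on $\R^n$, and put
\[B_R:=\{|v|<R\}\subset\R^n,\qquad X_R:=X\bs(Y\times B_R).\]
Then $X_R$ is a closed domain with boundary transverse to the foliation, and all
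its leaves are non-compact.

\subsection{Model fillings}
For $k\in\pi_1(\bT^2)$, a {\em Luttinger surgery} $\Lutt_k$ is obtained from
$T^*\bT^2$ by removing a neighborhood $\bT^2\times\bD^2$ of the zero section and
gluing it back symplectically, so that $\{\mathrm{pt}\}\times\partial\bD^2$ goes
to a loop whose projection to $\bT^2$ is $k$. For $k=0$ the gluing map is the
identity. Thus $\Lutt_k$ has the same end as $T^*\bT^2$, some loop in this end
that projects to $k$ is contractible in $\Lutt_k$, and $\Lutt_0=T^*\bT^2$.

\begin{theorem}\label{thm:wendl}
{\rm(Fillings of $\bT^3$, Wendl \cite[Section 5, Proposition 5.6]{We})}
Let $(L,\om)$ be the extension of a compact connected minimal filling of
$\bS(T^*\bT^2)$. For some Luttinger surgery $\Lutt_k$, the identification of
the ends extends to a diffeomorphism $\psi:\Lutt_k\to L$ such that the form of
$\Lutt_k$ is joined to $\psi^*\om$ by a smooth path of symplectic forms that is
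constant outside a compact set.
\end{theorem}

\begin{theorem}\label{thm:gromov}
{\rm(Gromov \cite{Gr}, McDuff \cite{Mc}; see \cite[Theorems 9.4.2 and 9.5.2]{MS})}
\begin{enumerate}
\item[(a)] Let $L$ be a connected symplectic four-manifold without exceptional
spheres. Let $f$ be a symplectomorphism from the complement of a closed ball in
$\R^4$ onto the complement of a compact set in $L$. Then there is a
symplectomorphism $\R^4\to L$ that equals $f$ outside a compact set.
\item[(b)] Every element of $\Symp_c(\R^4)$ is joined to the identity by a
smooth, compactly supported symplectic isotopy.
\end{enumerate}
\end{theorem}

\section{Holomorphic spheres}
We need two facts about a leaf of $W^\infty$: a criterion for compactness, and
the absence of exceptional spheres. Both come from one lemma on closed curves
in an unfoliated manifold.

\subsection{Spheres in geometrically bounded manifolds}
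A symplectic manifold $(N,\om)$ without boundary, with an almost complex
structure $J_0$ and a metric $g$, is {\em geometrically bounded} if the
following hold: $g$ is complete, with bounded curvature and positive injectivity
radius; $\om$ and $J_0$ are bounded; and $\om(\xi,J_0\xi)\geq c|\xi|^2$ for some
$c>0$. By monotonicity \cite[Proposition 4.4.1]{Si}, every holomorphic sphere
$u$ then satisfies
\begin{equation}\label{eq:diam}
\operatorname{diam}(u)\leq C\Bigl(1+\int u^*\om\Bigr).
\end{equation}
The constant $C$ depends only on the bounds just listed. In particular, one
constant works for all $J$ that are $C^0$-close to $J_0$.

\begin{lemma}\label{lem:persist}
{\rm(Spheres persist)} Let $N$ be a geometrically bounded four-manifold. Let
$S\subset N$ be an embedded symplectic sphere with $S\cdot S=\pm1$, and let
$P\subset S$ consist of $S\cdot S+1$ points. Then there are almost complex
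structures $J$, arbitrarily $C^\infty$-close to $J_0$ and equal to it outside a
fixed compact set, for which some embedded $J$-sphere homologous to $S$ contains
$P$.
\end{lemma}

\begin{proof}
Choose a path $\{J_s\}_{s\in[0,1]}$ of tame structures starting at $J_0$,
constant outside a compact set, such that $S$ is $J_1$-holomorphic. Every sphere
in the class $A:=[S]$ meets $S$, since $A\cdot A\neq0$. By \eqref{eq:diam}, the
holomorphic ones lie in a fixed compact set, for this path and all nearby paths.
Let $O$ be a relatively compact open neighborhood of that set.

An embedded holomorphic sphere of self-intersection $d\geq-1$, constrained at
$d+1$ points, is automatically regular \cite{HLS}. So it survives small changes
of the almost complex structure, and still passes through these points. Perturb
the whole path, including its endpoints, generically in $O$. Then the set $I$
of those $s$ for which an embedded $J_s$-sphere of class $A$ contains $P$ is
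open and contains $1$. It remains to show that $I$ is closed, for then $0\in I$.

By genericity \cite[Chapter 3]{MS}, the pairs consisting of a parameter $s$ and
a simple $J_s$-sphere in $O$, of Chern number $c$ and through $j$ given points
of $P$, form a manifold of dimension $2(c-1-j)+1$. Hence $c\geq j+1$ for every
such sphere. At a limit point of $I$, Gromov compactness gives a stable curve in
$O$ of class $A$ that contains $P$. Its non-constant components are $m_i$-fold
covers of simple spheres, of Chern numbers $c_i$ and containing $j_i$ points of
$P$. Since $c_1(A)=A\cdot A+2=|P|+1$,
\[|P|+1=\sum_i m_ic_i\geq\sum_i m_i(j_i+1)\geq|P|+\sum_i m_i.\]
So there is just one non-constant component, and it is simple. It is embedded
by the adjunction formula \cite[Section 2.6]{MS}. Thus $I$ is closed.
\end{proof}

\begin{corollary}\label{cor:compact}
{\rm(A $(+1)$-sphere forces compactness)} A connected geometrically bounded
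four-manifold that contains an embedded symplectic sphere $S$ with
$S\cdot S=1$ is compact.
\end{corollary}

\begin{proof}
A compactly supported Hamiltonian diffeomorphism moves $S$ through any two given
points. By Lemma \ref{lem:persist} and \eqref{eq:diam}, their distance is at
most $C(1+\int_S\om)$. So the manifold is bounded, and it is complete.
\end{proof}

\subsection{Spheres in the leaves of a filling}
Fix a compatible almost complex structure $J_0$ on the leaves of
$(W^\infty,\om)$ that is cylindrical on the end. This means that it is
translation invariant, preserves the contact planes, and sends $\partial_a$ to
the Reeb field. Let $g:=\om(\cdot,J_0\cdot)$. Translation by $b$ in the end
multiplies $g$ by $e^b$. As $W$ and $M$ are compact, every leaf of $W^\infty$ is
geometrically bounded.

Call a leafwise symplectic form $\om'$ {\em admissible} if it tames $J_0$ and
equals $\om$ both on $W$ and outside a compact set. The leaves remain
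geometrically bounded when $\om$ is replaced by $\om'$.

\begin{corollary}\label{cor:minimal}
{\rm(Extended leaves are minimal)} If $W$ is minimal and $\om'$ is admissible,
then no leaf of $(W^\infty,\om')$ contains an exceptional sphere.
\end{corollary}

\begin{proof}
Otherwise, by Lemma \ref{lem:persist}, the leaf contains an embedded $J$-sphere
of self-intersection $-1$, with $J$ a small compactly supported perturbation of
$J_0$. On the end, $e^a$ is strictly plurisubharmonic for $J_0$, and hence for
$J$. By the maximum principle the sphere lies in $W$. There $\om'=\om$, so this
contradicts minimality.
\end{proof}

\section{Fillings in the Reeb case}
Let $W$ be a minimal filling of $M$. We extend $\phi$ twice by the same
procedure, first in the product structure (I) and then in (II). In either case,
a {\em partial extension} is a foliated symplectic embedding
\[f:(X_R,\om_\can)\to(W^\infty,\om')\]
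that extends $\phi$, where $\om'$ is admissible. Such a map is proper. For a
compact leaf $Z$ of $Y$, put $E_Z:=Z\times(\R^n\bs B_R)$, and let $L_Z$ be the
leaf of $W^\infty$ that contains $f(E_Z)$.

\subsection{A standard end bounds a compact core}

\begin{proposition}\label{prop:core}
{\rm(Compact cores)} For any partial extension $f$, the set $f(E_Z)$ is closed
in $L_Z$ and has relatively compact complement in $L_Z$. Moreover,
$L_Z\cap f(X_R)=f(E_Z)$.
\end{proposition}

\begin{proof}
Since $f$ is proper, $L_Z\cap f(X_R)$ is closed in $L_Z$, and so are its
connected components. These components are images of leaves of $X_R$, and
$f(E_Z)$ is one of them.

Let $D:=Z\times\overline B_{R+1}$. A neighborhood of $D$ embeds symplectically
in $\C^2$: in case (II) it is a ball, and in case (I) it lies in a product of
two annuli. It therefore embeds in the complement of a line in $\C\P^2$, for a
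large multiple of the Fubini--Study form. Put
\[K:=L_Z\bs f(Z\times\{|v|>R+1\}),\qquad
N:=K\cup_{\partial D}(\C\P^2\bs\operatorname{int}D).\]
Then $N$ is a connected symplectic manifold. It is geometrically bounded,
because it is obtained from a closed domain in $L_Z$ by attaching a compact
piece. It contains a line of $\C\P^2$, so it is compact by Corollary
\ref{cor:compact}. Hence $K$ is compact. Finally, any other component of
$L_Z\cap f(X_R)$ would be a closed non-compact subset of $K$, which is
impossible.
\end{proof}

\subsection{Proof of uniqueness}\label{subsec:proof}
The proof uses the following stability result, which is proved in Section
\ref{subsec:nearby} by holonomy and Moser's argument.

\begin{proposition}\label{prop:nearby}
{\rm(Extension to nearby leaves)} Let $f$ be a partial extension. Suppose there
is a symplectomorphism $\psi:(Z\times\R^n,\om_\can)\to(L_Z,\om')$ that equals
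$f$ for large $|v|$. Then, for some $R'>R$ and some neighborhood $U\subset Y$ of
$Z$, the restriction $f|_{X_{R'}}$ extends to a foliated symplectic embedding of
$X_{R'}\cup(U\times\R^n)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:precise}]
We begin in the product structure (I). For large $R$, the map $\phi|_{X_R}$ is
a partial extension for $\om'=\om$, with image outside $W$. Let $L:=L_{\bT^2}$.

\step{1}{The leaf $L$ is deformation equivalent to $T^*\bT^2$ relative to ends.}
By Proposition \ref{prop:core}, $L\cap W$ is compact and its only boundary
component is $\bS(T^*\bT^2)$. It is a connected minimal filling with extension
$L$, so Theorem \ref{thm:wendl} gives a class $k$ and a map $\psi$. Choose a
loop $\gamma$ far out in the end of $T^*\bT^2$ that projects to $k$ and is
contractible in $\Lutt_k$. Then $\phi(\gamma)$ is contractible in $L$, so its
holonomy is trivial. As $\phi$ is foliated, this holonomy is that of $k$ in the
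Reeb foliation. Hence $k=0$ by \eqref{eq:faithful}.

We thus have a diffeomorphism $\psi:T^*\bT^2\to L$ and a path of symplectic
forms $\sigma_s$ from $\om_\can$ to $\psi^*\om$. After enlarging $R$, we have
$\psi=\phi$ and $\sigma_s=\om_\can$ for $|v|\geq R$.

\step{2}{After a correction of $\om$, the leaf $L$ is symplectomorphic to
$T^*\bT^2$ relative to ends.}
Take a two-form on $\R^2$ with integral $1$ and support in $\{1<|v|<2\}$. For
$r>R$, let $\tau_r$ be its pullback under the map $X\to\R^2$,
$(y,v)\mapsto v/r$. Using $\phi$, we also regard $\tau_r$ as a compactly
supported closed form on $W^\infty$. Dilation by $r$ multiplies $g$ by $r$, so
the leafwise norm of $\tau_r$ is $O(1/r)$.

Let $\kappa_s$ be the integral of $\sigma_s-\om_\can$ over a cotangent fiber.
Fix $r$ so large that $\om-\kappa\tau_r$ tames $J_0$ whenever
$|\kappa|\leq\max_s|\kappa_s|$, and put
\[\tau:=\kappa_1\tau_r,\qquad \om':=\om-\tau.\]
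Then $\om-s\tau$ is admissible for all $s\in[0,1]$. The forms
$\sigma_s-\kappa_s\tau_r$ on $T^*\bT^2$ are symplectic, and they join $\om_\can$
to $\psi^*\om'$. Their differences from $\om_\can$ have zero fiber integral, so
they vanish in $H^2_c(T^*\bT^2)\cong\R$. By Moser's argument, $\psi$ can be
changed on a compact set into a symplectomorphism
$(T^*\bT^2,\om_\can)\to(L,\om')$. From now on $W^\infty$ carries the form
$\om'$, for which $\phi|_{X_{2r}}$ is a partial extension.

\step{3}{There is a partial extension in the product structure {\rm(II)}.}
By Step 2 and Proposition \ref{prop:nearby}, $\phi$ extends to a foliated
symplectic embedding that is defined outside $(\bS^3\bs U)\times B_{R'}$, where
$U$ is a neighborhood of $\bT^2$. The omitted set is relatively compact in
$X\bs T^*\bT^2$. In the product structure (II) it is therefore contained in
$Y\times B_R$, for some new $R$. So the embedding restricts to a partial
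extension $f$ in (II). We use this product structure in the rest of the proof.

\step{4}{The map $f$ extends over short intervals of $Y=\bS^1\sqcup\bS^1$.}
Let $t\in Y$. By Proposition \ref{prop:core} and Corollary \ref{cor:minimal},
Theorem \ref{thm:gromov}(a) applies to the leaf $L_t$. It gives a
symplectomorphism $\{t\}\times\R^4\to L_t$ that equals $f$ for large $|v|$.
By Proposition \ref{prop:nearby}, there are an open interval $I\ni t$ and a
foliated symplectic embedding
\[F:I\times\R^4\to W^\infty\]
that equals $f$ for large $|v|$. For every $t'\in I$, the image of
$F_{t'}:=F(t',\cdot)$ is open in $L_{t'}$. It is also closed, by Proposition
\ref{prop:core}. Hence $F_{t'}$ is a symplectomorphism onto $L_{t'}$.

\step{5}{The local extensions can be patched.}
Divide $Y$ into finitely many closed arcs, each contained in one of the
intervals of Step 4. At a division point $t_0$, let $F$ and $F'$ be the
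extensions belonging to the arcs on the left and on the right. For $t$ near
$t_0$, the maps $G_t:=F_t^{-1}F'_t$ form a smooth family in $\Symp_c(\R^4)$,
supported in a fixed ball. Theorem \ref{thm:gromov}(b) gives an isotopy $H_s$
from the identity to $G_{t_0}$. Let $\rho$ be a smooth function that rises from
$0$ to $1$ in a short interval around $t_0$. On this interval use the maps
\[F_t\circ H_{\rho(t)}\circ G_{t_0}^{-1}\circ G_{t_0+\rho(t)(t-t_0)}.\]
They equal $F_t$ where $\rho=0$, they equal $F'_t$ where $\rho=1$, and they
equal $f$ for large $|v|$.

Doing this at each division point, and using $f$ outside a compact subset of
$Y\times\R^4$, we obtain a foliated symplectic local diffeomorphism
$\Phi:(X,\om_\can)\to(W^\infty,\om')$ that extends $\phi$. It is proper, so it
is a covering of the connected manifold $W^\infty$. A point far out in the end
has exactly one preimage. Hence $\Phi$ is a diffeomorphism.
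\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\Phi$ and $\tau$ from Theorem \ref{thm:precise}. The closed forms
$(1-s)\om_\can+s\Phi^*\om$ join $\om_\can$ to $\Phi^*\om$. On the leaves they
equal $\Phi^*(\om-(1-s)\tau)$, which is symplectic, and is independent of $s$
outside a compact set.
\end{proof}

\subsection{Extension to nearby leaves}\label{subsec:nearby}

\begin{proof}[Proof of Proposition \ref{prop:nearby}]
Enlarge $R$ so that $\psi=f$ on $E_Z$. Put $Q:=Z\times\R^n$. Let
$U=Z\times(-\varepsilon,\varepsilon)$ be a tubular neighborhood of $Z$ whose
intervals are transverse to the foliation, with coordinate $u$ on the intervals.
We shrink $\varepsilon$ several times.

\step{1}{There is a foliated local diffeomorphism $F:U\times\R^n\to W^\infty$
that equals $\psi$ on $Q$ and equals $f$ for large $|v|$.}
Using the co-orientation and a partition of unity, choose a vector field on
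$W^\infty$ that is transverse to the leaves and equals $f_*\partial_u$ near
$\psi(Z\times\{R+1\leq|v|\leq R+2\})$. Define a map $\Psi$ on
$U\times\R^n=Q\times(-\varepsilon,\varepsilon)$ as follows. For $|v|\leq R+2$,
let $\Psi(x,u)$ be the image of $\psi(x)$ under the time $u$ flow of this field.
For $|v|\geq R+1$, let $\Psi=f$. For small $\varepsilon$ the two definitions
agree, and $\Psi$ is a local diffeomorphism.

There are now two foliations on $Q\times(-\varepsilon,\varepsilon)$, that of $X$
and the one pulled back by $\Psi$. Both have $Q$ as a leaf and are transverse to
the intervals, and they agree over $Q_\infty:=Z\times\{|v|>R+1\}$. Fix
$x_0\in Q_\infty$. For a path $\gamma$ in $Q$ from $x_0$ to $x$, let $h_\gamma$
and $h'_\gamma$ be the two germs of holonomy from the interval at $x_0$ to the
interval at $x$. Since $n\geq2$, the set $Q_\infty$ is connected and
$\pi_1(Q_\infty)\to\pi_1(Q)$ is onto. So the two holonomies agree on loops, and
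$h'_\gamma h_\gamma^{-1}$ depends only on $x$.

These germs define a germ of diffeomorphism $\chi$ along $Q$ that fixes $Q$ and
carries the first foliation to the second; compare \cite[Section 2.3]{CC}. It is
the identity over $Q_\infty$, and $Q\bs Q_\infty$ is compact. So $\chi$ is
defined on all of $U\times\R^n$ for small $\varepsilon$, and is the identity for
large $|v|$. Put $F:=\Psi\circ\chi$.

\step{2}{The map $F$ can be made symplectic.}
The leafwise form $\eta:=F^*\om'-\om_\can$ is closed on the leaves, and it
vanishes on $Q$ and for large $|v|$. We claim that its integral along the fibers
$\R^n$ is zero for small $\varepsilon$. For $n=4$ this holds for degree reasons.
For $n=2$ the integral is a continuous function on $U$ that is constant along
the leaves of $U$ and zero on $\bT^2$. The holonomy contains a contraction on
each side of $\bT^2$, so this function vanishes near $\bT^2$.

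The Poincar\'e lemma with compact supports \cite[Proposition 4.6]{BT}, applied
in each of the $n$ variables, gives a leafwise one-form $\mu$ with $d\mu=\eta$
on the leaves. It is obtained from $\eta$ by integrations in $v$ alone. So $\mu$
is smooth on $U\times\R^n$, and it vanishes on $Q$ and for large $|v|$.

For small $\varepsilon$, the forms $\om_s:=\om_\can+s\eta$ are symplectic on the
leaves for all $s\in[0,1]$. The leafwise vector field $\xi_s$ defined by
$\iota_{\xi_s}\om_s=-\mu$ vanishes on $Q$ and for large $|v|$. Its flow
therefore exists up to time $1$ on $U\times\R^n$, after shrinking $U$ again.
Composing $F$ with the time-one map makes it symplectic, and does not change it
on $Q$ or for large $|v|$.

\step{3}{The extension is an embedding for small $U$.}
Choose $R'>R+1$ such that $F=f$ for $|v|\geq R'-1$, and extend $F$ by $f$ over
$X_{R'-1}$. Then $F$ is a local diffeomorphism near the closed set
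$A:=X_{R'}\cup Q$. It is injective on $A$, by the last assertion of Proposition
\ref{prop:core}.

Suppose $F$ is not injective on $X_{R'}\cup(U_i\times\R^n)$ for a sequence of
neighborhoods $U_i$ shrinking to $Z$. Then there are distinct points $x_i$,
$y_i$ of this set with $F(x_i)=F(y_i)$ and $x_i\in U_i\times B_{R'}$. Since $f$
is proper, after passing to a subsequence both $x_i$ and $y_i$ converge to
points of $A$. The limits have the same image, so they coincide. This
contradicts the local injectivity of $F$.
\end{proof}

\end{document}
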